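\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\wt}{\widetilde}
\newcommand{\Ker}{\operatorname{Ker}}

\title{Kotschick's conjecture fails for minimal varieties}
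\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A projective manifold with a nowhere vanishing holomorphic one-form is a smooth fibre bundle over the circle. The converse, conjectured by Kotschick, was recently disproved. Corr\^ea, Koll\'ar, Schreieder and Wang asked whether it holds when the canonical class is nef. We show that it does not, in every dimension at least five.

We construct a smooth projective fivefold with semiample canonical class and fundamental group $\Z^4$ which fibres over the circle, although its holomorphic one-forms have a common zero. It is built from the Hilbert square of an elliptic surface. The proof compares it with two kinds of spaces that carry flows. As for the peripheral complex of Saralegi-Aranguren and Tanr\'e, the cones of the comparison maps are controlled by monodromy. One is $2$-primary and the other is $3$-primary, so no obstruction to fibring remains over the integers.
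\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

\begin{quote}
We work over the complex numbers. A \emph{minimal variety} is a smooth connected projective variety with nef canonical class. The classical results that we use are collected in Section~\ref{sec:back}.
\end{quote}

Let $X$ be a smooth connected projective variety, and consider the following conditions.
\begin{enumerate}[(A)]
\item There is a holomorphic one-form without zeros on $X$.
\item There is a closed real one-form without zeros on $X$.
\end{enumerate}
By a theorem of D.~Tischler \cite{Ti}, condition (B) means that $X$ is a smooth fibre bundle over the circle. Taking real parts shows that (A) implies (B). The converse is known as Kotschick's conjecture \cite{Ko}. S.~Schreieder proved in \cite{Sch} that (B) implies a third condition.
\begin{enumerate}[(A)]
\setcounter{enumi}{2}
\item There is a holomorphic one-form $\omega$ on $X$ such that the complex $(H^*(X';\C),\wedge\,\omega)$ is exact for every finite \'etale cover $X'$ of $X$.
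\end{enumerate}
The three conditions are equivalent for surfaces \cite{Sch} and, by the work of F.~Hao and S.~Schreieder \cite{HS}, for threefolds.

The situation is different in higher dimensions. M.~Corr\^ea and J.~Koll\'ar \cite{CK} found $\Z$-homology fibre bundles with smooth total space and singular fibres, contrary to a conjecture of J.~Fern\'andez de Bobadilla and J.~Koll\'ar \cite{BK}. Starting from these, S.~Schreieder and B.~Wang \cite{SW} disproved Kotschick's conjecture. They also showed that (C) does not imply (B). The joint paper \cite{CKSW} contains a counterexample to the conjecture in dimension five and, in each dimension $n\geq 7$, counterexamples of every Kodaira dimension less than $n$. We refer to \cite{CKSW2} and \cite{Pi} for later work on one-forms without zeros.

The proof of Hao and Schreieder first reduces to minimal varieties and Mori fibre spaces. It is therefore natural to ask whether the conjecture survives for minimal varieties.

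\begin{question}[Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CKSW}]
Are (A) and (B) equivalent for smooth projective varieties with nef canonical class?
\end{question}

To our knowledge, this question has remained open. \emph{Our main result answers it negatively, already in dimension five.}

\begin{maintheorem}[Propositions \ref{prop:canonical} and \ref{prop:pi1}, Theorem \ref{thm:fibring}]\label{thm:A}
Let $E$ be an elliptic curve. There exist a smooth projective fivefold $X$ and a morphism $a\colon X\to E\times E$ with the following properties.
\begin{enumerate}[1)]
\item The canonical class of $X$ is semiample, hence nef, and $\kappa(X)=3$.
\item The map $a$ induces an isomorphism of fundamental groups.
\item There is a point of $X$ at which all holomorphic one-forms vanish.
\item Every class in $H^1(X;\Z)=H^1(E;\Z)\oplus H^1(E;\Z)$ whose two components are non-zero is induced by a smooth fibre bundle $X\to S^1$.
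\end{enumerate}
\end{maintheorem}

Products with curves give minimal counterexamples in all dimensions $n\geq5$. Moreover, (A) cannot be restored by passing to a finite \'etale cover or to another smooth birational model. These facts are Examples~\ref{ex:products} and \ref{ex:birational}. The same fivefold shows that nefness does not repair the conjecture of \cite{BK} either.

\begin{maintheorem}[Theorem \ref{thm:bundle}]\label{thm:B}
The composite of $a$ with the addition of $E$ is a homotopy fibre bundle $X\to E$ which is not a submersion.
\end{maintheorem}

\emph{One step of the proof has a parallel in the study of Poincar\'e duality in intersection homology.} In \cite{ST}, M.~Saralegi-Aranguren and D.~Tanr\'e measure the failure of duality over $\Z$ by the cone of a comparison map which is a rational equivalence. This is their peripheral complex, which extends the peripheral sheaf of M.~Goresky and P.~Siegel \cite{GS}. In \cite[Examples 6.6 and 6.7]{ST}, they show that it can be acyclic without being locally acyclic: it is enough that its monodromy $T$ around a circle makes $T-1$ invertible.

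We use a similar argument in ordinary cohomology. Up to a resolution along a diagonal, our fivefold has two comparison maps, towards spaces with flows along the first and the second factor of $E\times E$. The monodromy argument shows that their peripheral complexes are $2$-primary and $3$-primary respectively. Thus the infinite cyclic covers have finitely generated homology for one reason away from $2$, and for another reason away from $3$. Farrell's theorem then provides the fibration.

Two ingredients are due to the authors cited above. Hiding a singular fibre by means of coprime orders and translations of an abelian variety is the mechanism of \cite{CK}. Passing from homology to a fibration over the circle, once the fundamental group is under control, is the strategy of \cite{SW} and \cite{CKSW}. Our task is to kill the fundamental group of the abelian variety while keeping the canonical class nef. We do this with a Hilbert square, whose Hilbert--Chow morphism is crepant, and with a cube root of the fibre class on a bielliptic surface.

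Section~\ref{sec:periph} introduces the peripheral complexes. The fivefold is constructed in Section~\ref{sec:construction} and fibred in Section~\ref{sec:fibring}. Section~\ref{sec:examples} contains further examples, among them a minimal fourfold which satisfies (C) but not (A). We do not decide whether (B) implies (A) for fourfolds, nor whether a variety with ample canonical class can satisfy (B).

\medskip
\paragraph{\bf Notations and conventions}
Homology has integer coefficients unless others are indicated. In topological statements, a scheme stands for its space of complex points. We write $E=\C/\Omega$ and let $\wp\colon E\to\PP^1$ be the quotient by $\pm1$, with $\wp(0)=\infty$. We set $\pi=\pi_1(E\times E)=\Omega\oplus\Omega$. For a space $V$ over $E\times E$, we denote by $\wt V$ the $\pi$-covering $V\times_{E\times E}\C^2$. Pull-backs of line bundles are often denoted by the same letter. An isogeny is not required to preserve origins.

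\section{Background}\label{sec:back}

\begin{quote}
We state a fibring criterion and a lemma on fundamental groups, and we fix notation for Hilbert squares and cyclic covers.
\end{quote}

\subsection{Fibrations over the circle}
We need Farrell's theorem only for free abelian fundamental groups.

\begin{proposition}\label{prop:farrell}
Let $M$ be a closed connected smooth manifold of dimension at least six with free abelian fundamental group, and let $\xi\colon\pi_1(M)\to\Z$ be a non-zero homomorphism. Suppose that the homology of the universal cover of $M$ is finitely generated over $\Z[\Ker\xi]$. Then $\xi$ is induced by a smooth fibre bundle $M\to S^1$.
\end{proposition}

\begin{proof}
We may assume that $\xi$ is onto. The associated infinite cyclic cover is a finite-dimensional complex. Its fundamental group $\Ker\xi$ is finitely presented and has a noetherian group ring. By \cite[Theorems A, B and F]{Wa}, the hypothesis implies that this cover is finitely dominated. The remaining obstruction to fibring lies in the Whitehead group of $\pi_1(M)$, see \cite{Fa} and \cite{Si}. This group is zero by \cite{BHS}.
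\end{proof}

\subsection{Fundamental groups}

\begin{lemma}\label{lem:nori}
Let $g\colon V\to T$ be a surjective morphism of smooth connected projective varieties, with connected general fibre $F$.
\begin{enumerate}[i)]
\item If every fibre contains a point where $g$ is a submersion, then the sequence $\pi_1(F)\to\pi_1(V)\to\pi_1(T)\to1$ is exact.
\item Let $T=\PP^1$. Suppose that one fibre has a component of multiplicity $2$, that a second fibre has a component of multiplicity $3$, and that each other fibre has a component of multiplicity $1$. Then $\pi_1(F)\to\pi_1(V)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion is contained in \cite[Lemma 1.5]{No}. For the second one, let $U\subset\PP^1$ be the set of regular values. The map $\pi_1(g^{-1}U)\to\pi_1(V)$ is onto. Hence the image of $\pi_1(F)$ is normal in $\pi_1(V)$, and the quotient $Q$ is a quotient of $\pi_1(U)$. A small disc transverse to a component of multiplicity $m$ of $g^{-1}(t)$ shows that the $m$th power of a loop around $t$ is trivial in $Q$. So $Q$ is generated by two elements with $\gamma^2=\gamma'^3=\gamma\gamma'=1$, and is trivial.
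\end{proof}

\subsection{Symmetric squares and Hilbert squares}\label{subsec:hilb}
Let $T$ be a smooth projective curve or surface. We denote by $T^{(2)}$ its symmetric square, and we embed $T$ in it as the diagonal. For a line bundle $\lambda$ on $T$, the bundle $\lambda\boxtimes\lambda$ descends to a line bundle $\lambda^{(2)}$ on $T^{(2)}$, whose restriction to the diagonal is $\lambda^2$. This construction commutes with tensor products and pull-backs.

For a surface $S$, the Hilbert scheme $S^{[2]}$ of subschemes of length two is a smooth projective fourfold. The Hilbert--Chow morphism $S^{[2]}\to S^{(2)}$ is an isomorphism outside the diagonal. Over the diagonal, with reduced structures, it is the $\PP^1$-bundle $\PP(TS)\to S$. The canonical bundle of $S^{[2]}$ is the pull-back of $K_S^{(2)}$. We refer to \cite[\S6]{Be}.

\subsection{Cyclic covers}\label{subsec:cyclic}
Let $L$ be a line bundle on $Y$ and $\sigma$ a section of $L^3$. The equation $v^3=\sigma$ in the total space of $L$ defines a finite cover of $Y$, compatible with base change. It is bijective over the zero locus $\Sigma$ of $\sigma$ and is a principal $\mu_3$-covering elsewhere. Over a connected reduced projective subvariety disjoint from $\Sigma$, this covering is trivial exactly when $L$ is trivial there. If $Y$ is smooth and connected and $\Sigma$ is a non-empty smooth divisor, the cover is smooth and connected. Its canonical class is then $\Q$-linearly equivalent to the pull-back of $K_Y+\frac23\Sigma$.

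\section{Peripheral complexes}\label{sec:periph}

\begin{quote}
We attach a peripheral complex to a morphism over a base and give a monodromy criterion for it to be $p$-primary. Proposition~\ref{prop:twoprimes} combines the information obtained from two different primes.
\end{quote}

The following definition is modelled on \cite[Definition 3.3]{ST}.

\begin{definition}\label{def:periph}
Let $\beta\colon V\to B$ and $\beta'\colon V'\to B$ be morphisms of projective schemes, and let $\psi\colon V\to V'$ be a morphism over $B$. The \emph{peripheral complex} of $\psi$ is the cone of
$$\psi^*\colon R\beta'_*\Z\to R\beta_*\Z.$$
For a prime $p$, we call $\psi$ a \emph{$p$-comparison} over $B$ if the cohomology sheaves of this cone are $p$-primary torsion.
\end{definition}

By proper base change, $\psi$ is a $p$-comparison if, and only if, it induces isomorphisms $H^*(V'_t;\Z[1/p])\cong H^*(V_t;\Z[1/p])$ for all $t\in B$.

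\begin{proposition}\label{prop:basechange}
Let $\psi$ be a $p$-comparison over $B$, and let $B'\to B$ be a holomorphic map from a complex manifold. Then $V\times_BB'\to V'\times_BB'$ induces an isomorphism in homology with coefficients in $\Z[1/p]$.
\end{proposition}

\begin{proof}
Let $k$ be a field of characteristic different from $p$. The fibres are finite polyhedra, so $\psi$ induces isomorphisms on their cohomology with coefficients in $k$. Proper base change and the Leray spectral sequences over $B'$ show that the map of the statement is an isomorphism in cohomology with coefficients in $k$. The same then holds in homology. Taking $k=\Q$ shows that the integral homology of the mapping cone is torsion. Taking $k=\F_l$ shows that it has no $l$-torsion for any prime $l\neq p$.
\end{proof}

The next lemma is our version of the monodromy argument of \cite[Examples 6.6 and 6.7]{ST}.

\begin{lemma}\label{lem:monodromy}
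Let $F$ be a connected finite polyhedron with a continuous action of $\R/\Z$, and let $\psi\colon F'\to F$ be a principal $\mu_p$-covering, with $p$ prime. Suppose that its monodromy along the loop $t\mapsto t\cdot x$ is non-trivial for some $x\in F$. Then $\psi$ induces an isomorphism in cohomology with coefficients in $\Z[1/p]$. The same conclusion holds for any isogeny of complex tori whose degree is a power of $p$.
\end{lemma}

\begin{proof}
Lift the action to an action of $\R$ on $F'$. As $F$ is connected, the time-one map $T$ is the action of an element of $\mu_p$, and this element is a generator by hypothesis. With coefficients in $\Z[1/p]$, the transfer gives $H^*(F')=H^*(F)\oplus Q$, where $Q$ is the cohomology of the cone and is annihilated by $1+T+\dots+T^{p-1}$. Hence $T-1$ is invertible on $Q$. But $T$ is homotopic to the identity, so $Q=0$.

An isogeny of $p$-power degree is a composite of connected $\mu_p$-coverings of tori. Each of them satisfies the hypothesis, because every loop in a torus is homotopic to a closed one-parameter subgroup.
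\end{proof}

\begin{proposition}\label{prop:twoprimes}
Let $V$ be a projective scheme over $E\times E$. Suppose that $g\in\pi$ acts trivially on $H_*(\wt V;\Z[1/2])$ and that $h\in\pi$ acts trivially on $H_*(\wt V;\Z[1/3])$. Let $\xi\colon\pi\to\Z$ be a homomorphism with $\xi(g)\neq0$ and $\xi(h)\neq0$. Then $H_*(\wt V)$ is finitely generated over $\Z[\Ker\xi]$.
\end{proposition}

\begin{proof}
Since $V$ is a finite polyhedron, $M=H_*(\wt V)$ is finitely generated over the commutative noetherian ring $\Z[\pi]$. The submodule $(g-1)M$ is $2$-primary and the submodule $(h-1)M$ is $3$-primary. Therefore
$$(g-1)(h-1)M=0.$$
We may assume that $\xi$ is onto and, after inverting $g$ or $h$, that $\xi(g)$ and $\xi(h)$ are positive. Write $\Z[\pi]=\Z[\Ker\xi][t,t^{-1}]$ with $\xi(t)=1$. Then $(g-1)(h-1)$ is a polynomial in $t$ whose constant and leading coefficients are units. So $\Z[\pi]/((g-1)(h-1))$ is a finitely generated $\Z[\Ker\xi]$-module, and the result follows.
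\end{proof}

\section{A minimal fivefold}\label{sec:construction}

\begin{quote}
We construct an elliptic surface with one double fibre, lying over a bielliptic surface whose fibre class is a cube. The fivefold is a triple cover defined by a cube root. We then prove the first three assertions of Theorem~\ref{thm:A}.
\end{quote}

\subsection{Two elliptic surfaces}\label{subsec:surfaces}
Set $\zeta=e^{2\pi i/3}$, $\Lambda=\Z[\zeta]$ and $A=\C/\Lambda$. Consider the affine maps
\begin{equation}\label{eq:rs}
r(z)=\zeta z,\qquad s(z)=z+\frac1{2(\zeta-1)},\qquad\text{for which}\qquad rsr^{-1}s^{-1}(z)=z+\frac12.
\end{equation}
They generate a group $G$ of automorphisms of $A$, of order $36$. The translations by $A[2]$ form a normal subgroup, and $G_0=G/A[2]$ is isomorphic to $(\Z/3)^2$.

The group $\pi_1(E\setminus\{0\})$ is free on two generators whose commutator is a loop around $0$. Sending them to $r$ and $s$ defines a connected Galois cover $\Gamma\to E$ with group $G$, branched only at $0$. By \eqref{eq:rs}, each non-trivial stabilizer is generated by a translation of $A$ of order two. Hence $G$ acts freely on $\Gamma\times A$. The curve $\Gamma_0=\Gamma/A[2]$ is \'etale over $E$ with group $G_0$, so $\Gamma_0=\C/3\Omega$. With $A_0=A/A[2]=\C/\frac12\Lambda$, we get smooth projective surfaces and morphisms
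$$S=(\Gamma\times A)/G\xrightarrow{\ \nu\ }S_0=(\Gamma_0\times A_0)/G_0\xrightarrow{\ \alpha_0\ }E,\qquad \alpha=\alpha_0\circ\nu.$$
Denote by $Z_x\subset S$ and $Z^0_x\subset S_0$ the reduced fibres over $x\in E$. The following properties are read from the construction.
\begin{enumerate}[a)]
\item The map $\alpha$ is a submersion outside $Z_0$, and $\alpha^*[0]=2Z_0$. Each $Z_x$ is an elliptic curve, and $Z_x\to Z_x^0$ is an isogeny, of degree $4$ if $x\neq0$ and of degree $2$ if $x=0$.
\item We have $K_S\sim_\Q\frac12\alpha^*[0]$, by the Hurwitz formula for $\Gamma\to E$.
\item The groups $H_1(Z_x)$, $x\neq0$, form a local system with fibre $\Lambda$. Its monodromy is given by the linear parts of the elements of $G$, that is, by a surjection $\pi_1(E)\to\mu_3$.
\item The translations of $\Gamma_0$ induce an action $\theta$ of $\C$ on $S_0$. It satisfies $\alpha_0(\theta_tz)=\alpha_0(z)+t$, and $\theta_t$ is the identity for $t\in3\Omega$.
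\end{enumerate}

The divisibility in the next lemma is part of Serrano's description of divisors on bielliptic surfaces \cite{Se}. We include a proof.

\begin{lemma}\label{lem:root}
There is a line bundle $\ell$ on $S_0$ with $\ell^3\cong\alpha_0^*\cO_E([0])$. For every $x\in E$, it has order exactly three on $Z_x^0$ and on $Z_x$.
\end{lemma}

\begin{proof}
The group $\pi_1(S_0)$ acts on $\C^2$. It is generated by the translations by $0\times\frac12\Lambda$ and by two maps $(x,z)\mapsto(x+\omega_1,r(z))$ and $(x,z)\mapsto(x+\omega_2,s(z))$, where $(\omega_1,\omega_2)$ is a basis of $\Omega$. By \eqref{eq:rs}, its commutator subgroup contains the translation by $(0,\frac12)$, hence also the conjugate translation by $(0,\frac\zeta2)$. So $H_1(S_0)\to H_1(E)$ is an isomorphism.

Consider the exact sequence of the fibre bundle $\alpha_0$, with coefficients in $\F_3$,
$$0\to H^1(E)\to H^1(S_0)\to H^1(A_0)^{\mu_3}\to H^2(E)\to H^2(S_0).$$
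The map $H^1(E)\to H^1(S_0)$ is an isomorphism, and $H^1(A_0)^{\mu_3}\cong\F_3$ since $\Lambda/(\zeta-1)\Lambda\cong\F_3$. So the last map is zero, and the class of a fibre is divisible by three in $H^2(S_0;\Z)$. The existence of $\ell$ follows from the Lefschetz theorem on $(1,1)$-classes and the divisibility of $\operatorname{Pic}^0(S_0)$.

The restrictions of $\ell$ to the fibres form a section of the local system $R^1\alpha_{0*}\mu_3$. If one of them were trivial, they would all be trivial. Then $\ell$ would be the pull-back of a cube root of $\cO_E([0])$, which is impossible for degree reasons. Finally, pull-back by an isogeny of degree $2$ or $4$ is injective on line bundles of order three.
\end{proof}

\subsection{The construction}\label{subsec:X}
Consider the morphism
$$q\colon\PP^1\times E\to E^{(2)},\qquad q(\wp(d),w)=\{3w+d,\,3w-d\}.$$
It identifies $\PP^1\times E$ with the pull-back of the sum map $E^{(2)}\to E$ by multiplication by $6$. In particular, $q$ is finite and \'etale. Set
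$$H=S^{[2]}\times_{E^{(2)}}(\PP^1\times E).$$
This is a smooth projective fourfold. It is connected, because the fibres of $S^{[2]}\to E^{(2)}$ are connected. We denote its projections by $b\colon H\to\PP^1$ and $w\colon H\to E$.

Choose a morphism $\phi\colon E\to\PP^1$ of degree three which is unramified over the finitely many critical values of $b\colon H\to \PP^1$. Any morphism of degree three has this property after composition with a general automorphism of $\PP^1$. Our base is
$$B=\PP^1\times E\times E,$$
with coordinates $(b,w,y)$. It maps to $E^{(2)}$ by $q(b,w)$ and to $E\times E$ by $(w,y)$. It contains the two smooth divisors
$$D=\{b=\wp(3w)\}\qquad\text{and}\qquad\Sigma=\{b=\phi(y)\}.$$
The first one is the preimage of the divisor of pairs containing $0$, so $\cO_B(D)$ is the pull-back of $\cO_E([0])^{(2)}$. The maps $w\mapsto\wp(3w)$ and $\phi$ have degrees $18$ and $3$. Hence
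$$\cO_B(\Sigma-D)\cong N^3$$
for a line bundle $N$ pulled back from $E\times E$.

Let $W$ be a projective scheme over $S_0^{(2)}$, and set $Y(W)=W\times_{E^{(2)}}B$. By Lemma~\ref{lem:root}, the line bundle $L=\ell^{(2)}\otimes N$ on $Y(S_0^{(2)})$ satisfies $L^3\cong\cO_B(\Sigma)$. We fix such an isomorphism. The equation of $\Sigma$ then defines a triple cover
$$X(W)\to Y(W),$$
natural in $W$. We shall take for $W$ the spaces $S^{[2]}$, $S^{(2)}$ and $S_0^{(2)}$, and the diagonals $S$ and $S_0$.

\begin{definition}\label{def:X}
We set $X=X(S^{[2]})$. Its projections are denoted by $\beta\colon X\to B$ and $a=(w,y)\colon X\to E\times E$.
\end{definition}

Thus $X$ is a triple cover of $H\times E$, branched along $\{b=\phi(y)\}$.

\begin{proposition}\label{prop:canonical}
The scheme $X$ is a smooth connected projective fivefold. Its canonical class is semiample, and $\kappa(X)=3$. The differential of $a$ is zero at some point of $X$.
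\end{proposition}

\begin{proof}
The maps $b\colon H\to\PP^1$ and $\phi$ have no common critical value. So the branch divisor is smooth, and $X$ is smooth and connected. Subsections \ref{subsec:hilb} and \ref{subsec:cyclic} and property b) give
\begin{equation}\label{eq:K}
K_X\sim_\Q\beta^*\left(\tfrac12D+\tfrac23\Sigma\right).
\end{equation}
The divisor in parentheses is $\Q$-linearly equivalent to a sum of pull-backs from the three factors of $B$, of degrees $\frac76$, $9$ and $2$. It is therefore ample. As $\beta$ is onto, $K_X$ is semiample and $\kappa(X)=3$.

Let $z\in S^{[2]}$ consist of two distinct points of $Z_0$. Since $d\alpha$ vanishes along $Z_0$, the differential of $S^{[2]}\to E^{(2)}$ vanishes at $z$. As $q$ is \'etale, the differential of $(b,w)$ vanishes at the point $z'=(z,\infty,0)$ of $H$. In particular, $\phi$ is unramified over $\infty$. Choose $y_0$ with $\phi(y_0)=\infty$. Near the point above $(z',y_0)$, the variety $X$ has an equation
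$$v^3=\frac1b-\frac1{\phi(y)}.$$
At this point $v=0$ and $d(1/b)=0$. Differentiating the equation gives $dy=0$ on the tangent space of $X$. Since also $dw=0$, we get $da=0$.
\end{proof}

\subsection{The fundamental group}

\begin{proposition}\label{prop:pi1}
The general fibre of $a$ is simply connected, and every fibre contains a point where $a$ is a submersion. Consequently $a_*\colon\pi_1(X)\to\pi$ is an isomorphism, and the holomorphic one-forms of $X$ have a common zero.
\end{proposition}

\begin{proof}
Fix $(w,y)$. Call a point of $\PP^1$ \emph{special} if it is $\wp(3w)$, or $\phi(y)$, or one of the four branch values of $\wp$. If $b=\wp(d)$ is not special, the points $3w\pm d$ are distinct and non-zero, and $(b,w,y)\notin\Sigma$. So $\beta$ is a submersion over $(b,w,y)$, which proves the assertion on submersion points. The fibre $F$ of $\beta$ over this point is the \'etale triple cover of $Z_{3w+d}\times Z_{3w-d}$ defined by $\ell\boxtimes\ell$. It is connected by Lemma~\ref{lem:root}.

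Now let $(w,y)$ be general. Then $M=a^{-1}(w,y)$ is smooth of pure dimension three, and the six special points are distinct. The fibres of $b\colon M\to\PP^1$ have dimension two, as do those of $S^{[2]}\to E^{(2)}$. So every component of $M$ dominates $\PP^1$, and $M$ is connected. We show that $\pi_1(M)=1$ in two steps.

\smallskip
$\bullet$ \emph{The map $\pi_1(F)\to\pi_1(M)$ is onto.} The fibre over $\wp(3w)$ has multiplicity $2$ by property a), and the fibre over $\phi(y)$ has multiplicity $3$. A branch value of $\wp$ corresponds to a pair $\{x_0,x_0\}$ with $x_0\neq0$. Choose local coordinates $(x,z)$ on $S$ at a point of $Z_{x_0}$, with $\alpha=x$. The ideals
$$(x^2-e_1x+e_2,\ z-c_0-c_1x)$$
form a chart of $S^{[2]}$, in which the map to $E^{(2)}$ is the submersion $(e_1,e_2,c_0,c_1)\mapsto(e_1,e_2)$. The triple cover is \'etale over this branch value. Hence the corresponding fibre of $M\to\PP^1$ has a component of multiplicity $1$, and Lemma~\ref{lem:nori}~ii) applies.

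\smallskip
$\bullet$ \emph{The map $H_1(F)\to H_1(M)$ is zero.} Take $d$ close to $0$, and identify the homology groups $H_1(Z_{3w\pm d})$ with $H_1(Z_{3w})=\Lambda$. Consider the monodromy on $H_1(Z_{3w+d}\times Z_{3w-d})=\Lambda\oplus\Lambda$ over the non-special points. A small loop around $\wp(0)$ carries $d$ to $-d$, and acts by $\tau(\lambda,\mu)=(\mu,\lambda)$. When $d$ describes a loop in $E$, the points $3w+d$ and $3w-d$ describe opposite loops. By property c), some such loop acts by $\rho(\lambda,\mu)=(\zeta\lambda,\zeta^{-1}\mu)$.

The covering $F$ is given by a non-zero character $\Lambda\oplus\Lambda\to\Z/3$. This character is invariant under monodromy, because the $\mu_3$-covering is defined over all non-special points at once. Invariance under $\rho$ and $\tau$ determines it up to sign, and we obtain
$$H_1(F)=\{(\lambda,\mu)\in\Lambda\oplus\Lambda\mid\lambda+\mu\in(\zeta-1)\Lambda\}.$$
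Let $I$ be the kernel of $H_1(F)\to H_1(M)$. It contains the images of $1-\tau$ and $1-\rho$. For any $\lambda\in\Lambda$, the element $(2\lambda,\lambda)$ belongs to $H_1(F)$. So $I$ contains
$$(1-\tau)(2\lambda,\lambda)=(\lambda,-\lambda),$$
and hence also
$$\rho(\lambda,-\lambda)-(\zeta\lambda,-\zeta\lambda)=(0,(\zeta-\zeta^{-1})\lambda).$$
Since $(\zeta-\zeta^{-1})\Lambda=(\zeta-1)\Lambda$, these elements generate $H_1(F)$.

\smallskip
The first step shows that $\pi_1(M)$ is abelian and generated by $H_1(F)$. The second one then gives $\pi_1(M)=1$. By Lemma~\ref{lem:nori}~i), the map $a_*$ is an isomorphism. Therefore every holomorphic one-form on $X$ is a linear combination of $dw$ and $dy$, and vanishes at the point found in Proposition~\ref{prop:canonical}.
\end{proof}

\section{Fibration over the circle}\label{sec:fibring}

\begin{quote}
We complete the proof of Theorem~\ref{thm:A} by means of a $2$-comparison and a $3$-comparison. The same two maps give Theorem~\ref{thm:B}.
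\end{quote}

\begin{theorem}\label{thm:fibring}
Let $\xi\colon\pi_1(X)=\Omega\oplus\Omega\to\Z$ be a homomorphism which is non-zero on both summands. Then $\xi$ is induced by a smooth fibre bundle $X\to S^1$.
\end{theorem}

The proof rests on two lemmas. In both of them, $(W,W_0)$ is one of the pairs $(S^{(2)},S_0^{(2)})$ and $(S,S_0)$. We have morphisms over $B$,
$$X(W_0)\xleftarrow{\ \psi_2\ }X(W)\xrightarrow{\ \psi_3\ }Y(W),$$
where $\psi_2$ is induced by $\nu$ and $\psi_3$ is the triple cover.

\begin{lemma}\label{lem:comparisons}
For $p=2$ and $p=3$, the morphism $\psi_p$ is a $p$-comparison over $B$.
\end{lemma}

\begin{proof}
Let $t\in B$ have image $\{x_1,x_2\}$ in $E^{(2)}$. If the fibre $Y(W)_t$ is not empty, then with its reduced structure it is
\begin{enumerate}[(i)]
\item $Z_{x_1}\times Z_{x_2}$, if $W=S^{(2)}$ and $x_1\neq x_2$;
\item $Z_x^{(2)}$, if $W=S^{(2)}$ and $x_1=x_2=x$;
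\item $Z_x$, if $W=S$ and $x_1=x_2=x$.
\end{enumerate}
The same list, with the curves $Z^0_x$, describes $Y(W_0)_t$. The restriction of $L$ is respectively $\ell\boxtimes\ell$, $\ell^{(2)}$ and $\ell^2$.

We begin with $\psi_3$. If $t\in\Sigma$, it is a homeomorphism on the fibre. Otherwise, it is the $\mu_3$-covering defined by $L$. In case (i), let $Z_{x_1}$ act by translations on the first factor. In cases (ii) and (iii), let $Z_x$ act by simultaneous translations. There is an orbit isomorphic to the acting curve, on which $L$ restricts to $\ell$ or $\ell^2$. By Lemma~\ref{lem:root}, the covering is non-trivial on this orbit, hence along some closed one-parameter subgroup. Lemma~\ref{lem:monodromy} gives the required isomorphism.

We turn to $\psi_2$. In cases (i) and (iii), the map $Y(W)_t\to Y(W_0)_t$ is an isogeny of $2$-power degree. The fibres $X(W)_t$ and $X(W_0)_t$ are connected coverings of these tori, of degree one if $t\in\Sigma$ and of degree three otherwise. The first covering is the pull-back of the second. So $X(W)_t\to X(W_0)_t$ is again an isogeny of $2$-power degree, and Lemma~\ref{lem:monodromy} applies.

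In case (ii), pull the two coverings back to $Z_x\times Z_x$ and $Z^0_x\times Z^0_x$. As before, we obtain an isogeny of $2$-power degree. It is equivariant for the involutions induced by exchanging the factors, and $X(W)_t\to X(W_0)_t$ is the induced map of quotients. With coefficients in $\Z[1/2]$, the cohomology of these quotients is the invariant cohomology. This completes the proof.
\end{proof}

\begin{lemma}\label{lem:flows}
There is a continuous action of $\C$ on $Y(W)$ which covers $(w,y)\mapsto(w,y+t)$ and is trivial for $t\in\Omega$. There is a continuous action of $\C$ on $X(W_0)$ which covers $(w,y)\mapsto(w+t,y)$ and is trivial for $t\in3\Omega$.
\end{lemma}

\begin{proof}
The space $Y(W)$ is a product with the last factor $E$ of $B$, which gives the first action. By property d), the formula
$$t\cdot(z,b,w,y)=(\theta_{3t}z,\,b,\,w+t,\,y)$$
defines an action of $\C$ on $Y(W_0)$. It is trivial for $t\in\Omega$ and preserves the preimage of $\Sigma$. Since $\C$ is contractible, it lifts uniquely to the part of $X(W_0)$ lying outside $\Sigma$, and the lift commutes with $\mu_3$. The cover is proper and is bijective over $\Sigma$, so the lift extends continuously to $X(W_0)$. Outside $\Sigma$, an element of $\Omega$ acts as an automorphism of a principal $\mu_3$-covering over the identity. Its cube is therefore the identity.
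\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibring}]
Choose $g\in3\Omega\oplus0$ and $h\in0\oplus\Omega$ with $\xi(g)\neq0$ and $\xi(h)\neq0$. The actions of Lemma~\ref{lem:flows} lift to the $\pi$-coverings, by translation in $\C^2$. They show that $g$ is homotopic to the identity of $\wt X(W_0)$, and that $h$ is homotopic to the identity of $\wt Y(W)$. Apply Lemma~\ref{lem:comparisons} and Proposition~\ref{prop:basechange} with $B'=\PP^1\times\C^2$. We find that $g$ acts trivially on $H_*(\wt X(W);\Z[1/2])$ and $h$ acts trivially on $H_*(\wt X(W);\Z[1/3])$. By Proposition~\ref{prop:twoprimes}, the modules
$$H_*(\wt X(S^{(2)}))\qquad\text{and}\qquad H_*(\wt X(S))$$
are finitely generated over $\Z[\Ker\xi]$.

The morphism $X\to X(S^{(2)})$ is a base change of the Hilbert--Chow morphism. It is an isomorphism outside $X(S)$, and the preimage $\cE$ of $X(S)$ is a $\PP^1$-bundle over $X(S)$. Thus $X(S^{(2)})$ is obtained by gluing $X$ to $X(S)$ along the subpolyhedron $\cE$. We get Gysin and Mayer--Vietoris exact sequences of $\Z[\pi]$-modules,
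\begin{equation}\label{eq:sequences}
\begin{gathered}
\cdots\to H_{j-2}(\wt X(S))\to H_j(\wt\cE)\to H_j(\wt X(S))\to\cdots,\\
\cdots\to H_j(\wt\cE)\to H_j(\wt X)\oplus H_j(\wt X(S))\to H_j(\wt X(S^{(2)}))\to\cdots.
\end{gathered}
\end{equation}
Since $\Z[\Ker\xi]$ is noetherian, $H_*(\wt\cE)$ and then $H_*(\wt X)$ are finitely generated over it. By Proposition~\ref{prop:pi1}, the space $\wt X$ is the universal cover of $X$. The real dimension of $X$ is ten, so Proposition~\ref{prop:farrell} applies.
\end{proof}

Following \cite{BK}, a proper morphism is a \emph{homotopy fibre bundle} if its base is covered by open sets $U$ such that the inclusion of each fibre over $U$ in the preimage of $U$ is a homotopy equivalence.

\begin{theorem}\label{thm:bundle}
The morphism $f=w+y\colon X\to E$ is a homotopy fibre bundle and is not a submersion.
\end{theorem}

\begin{proof}
The second assertion follows from Proposition~\ref{prop:canonical}. Let $t_0\in E$. Choose a small disc $U$ around $t_0$ such that $f$ is a submersion over $U\setminus\{t_0\}$ and $X_{t_0}$ is a deformation retract of $X_U=f^{-1}(U)$. By Ehresmann's theorem, it suffices to prove that $X_t\to X_U$ is a homotopy equivalence for one general $t\in U$.

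By Proposition~\ref{prop:pi1} and Lemma~\ref{lem:nori}~i), the map $w\colon X_t\to E$ induces an isomorphism of fundamental groups. Since $w$ extends to $X_U$, the map $\pi_1(X_t)\to\pi_1(X_U)$ is injective. It is onto by the disc argument of Lemma~\ref{lem:nori}, because $f$ is a submersion at some point of $X_{t_0}$.

Identify $U$ with a disc in $\C$, and set
$$B'=\PP^1\times\{(w,y)\in\C^2\mid w+y=t\}\ \subset\ B''=\PP^1\times\{(w,y)\in\C^2\mid w+y\in U\}.$$
For a space $V$ over $B$, let $i_V\colon V\times_BB'\to V\times_BB''$ be the inclusion. Then $i_X$ is the map between the universal covers of $X_t$ and $X_U$. For $V=Y(W)$ and $V=X(W_0)$, the actions of Lemma~\ref{lem:flows} identify the target of $i_V$ with the product of its source and $U$. By Lemma~\ref{lem:comparisons} and Proposition~\ref{prop:basechange}, the map $i_{X(W)}$ is a homology isomorphism over $\Z[1/2]$ and over $\Z[1/3]$, hence over $\Z$. The sequences \eqref{eq:sequences}, written over $B'$ and $B''$, and the five lemma give the same conclusion for $i_X$. Whitehead's theorem ends the proof.
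\end{proof}

\section{Examples}\label{sec:examples}

\begin{quote}
We pass to higher dimensions and to other birational models. The last example shows that the equivalence of (A) and (C), proved in \cite{HS} for threefolds, fails for minimal fourfolds.
\end{quote}

\begin{example}[\emph{All dimensions $n\geq5$}]\label{ex:products}
Let $C$ be a curve of genus at least two. The product $X\times C^{n-5}$ has semiample canonical class and Kodaira dimension $n-2$. It fibres over the circle through its first factor. A holomorphic one-form on it is a sum of pull-backs from the factors. Each of these forms has a zero on its factor, so their sum has a zero. Thus (B) does not imply (A) for minimal varieties of any dimension $n\geq5$.
\end{example}

\begin{example}[\emph{\'Etale covers and birational models}]\label{ex:birational}
Let $X'$ be a smooth projective variety birational to a connected finite \'etale cover of $X$. By Proposition~\ref{prop:pi1}, its Albanese variety $J$ is a finite \'etale cover of $E\times E$. Let $\Theta$ be an ample divisor on $J$. By \eqref{eq:K} and the birational invariance of pluricanonical forms, $mK_{X'}-\operatorname{alb}^*\Theta$ is linearly equivalent to an effective divisor for some $m\geq1$. According to \cite[Theorem 2.1]{PS}, this forces every holomorphic one-form pulled back from $J$ to have a zero. Hence $X'$ does not satisfy (A).
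\end{example}

\begin{example}[\emph{A minimal fourfold satisfying {\rm(C)} but not {\rm(A)}}]\label{ex:fourfold}
Consider the fourfold $H$ of Subsection~\ref{subsec:X}. Its canonical class is $\Q$-linearly equivalent to the pull-back of half the ample divisor $\{b=\wp(3w)\}$ of $\PP^1\times E$, so $H$ is minimal. The cover $X\to H\times E$ is totally ramified along a non-empty divisor, hence surjective on fundamental groups. Proposition~\ref{prop:pi1} then shows that $w\colon H\to E$ induces an isomorphism of fundamental groups. So $dw$ spans $H^0(H,\Omega_H^1)$. We saw in the proof of Proposition~\ref{prop:canonical} that $dw$ has a zero, and (A) fails.

Every connected finite \'etale cover of $H$ comes from an isogeny $E'\to E$. For a scheme $W$ over $E^{(2)}$, write $W'=W\times_{E^{(2)}}(\PP^1\times E')$, so that this cover is $(S^{[2]})'$. The derived direct image of $\C$ by the Hilbert--Chow morphism is $\C\oplus\C_S[-2]$, see \cite{GoSo}. This gives an isomorphism of $H^*(E';\C)$-modules,
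$$H^*((S^{[2]})';\C)\cong H^*((S^{(2)})';\C)\oplus H^{*-2}(S';\C),$$
and there is a similar one for $S_0$. The maps $S^{(2)}\to S_0^{(2)}$ and $S\to S_0$ are $2$-comparisons over $E^{(2)}$. Indeed, this is the case $t\in\Sigma$ of Lemma~\ref{lem:comparisons}, and $\Sigma$ maps onto $E^{(2)}$. Therefore
$$H^*((S^{[2]})';\C)\cong H^*((S_0^{[2]})';\C)$$
as modules over $H^*(E';\C)$. The holomorphic flow $\theta$ shows that $dw$ has no zero on $(S_0^{[2]})'$. Cup product with a nowhere vanishing holomorphic one-form is exact by \cite[Proposition 3.4]{GL}. Hence $H$ satisfies (C).
\end{example}

\end{document}
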